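\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\R{{\mathbb R}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{\indent Lemma}
\newtheorem{rem}{\indent Remark}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{cor}{\indent Corollary}

\begin{document}

\title[Invariant densities of PDMP's without splitting]{A short proof of the absolute continuity of the invariant measure for Piecewise Deterministic Markov Processes with degenerate jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of L\"ocherbach's theorem on the absolute continuity of the invariant measure of a Harris recurrent piecewise deterministic Markov process with degenerate jumps. The theorem has two rank conditions, one to create a density and one to preserve it. We show that the first can be deleted, together with the part of the proof that depends on it. What remains is an induction on the number of jumps and the strong Markov property at one entrance time.
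\end{abstract}
\maketitle

\section{Introduction}

Let $X_t=(X_t^1,\ldots,X_t^N)\in\R^N$ be the configuration at time $t$ of $N$ interacting particles governed by
\begin{equation}\label{eq:dyn}
X_t = X_0+\int_0^t b(X_s)\,ds+\sum_{i=1}^N\int_0^t\int_0^\infty a_i(X_{s-})\,1_{\{z\le f_i(X_{s-})\}}\,N^i(ds,dz),
\end{equation}
where the $N^i$ are independent Poisson random measures of unit intensity on $\R_+^2$. This is a piecewise deterministic Markov process (PDMP), see Davis (1993) \cite{davis}. It follows the flow $\gamma_t$ of the vector field $b$, and it jumps from $x$ to $\Delta_i(x)=x+a_i(x)$ at rate $f_i(x)$. In models of spiking neurons such as that of Duarte and Ost (2016) \cite{duarte-ost}, the map $\Delta_i$ resets the $i$-th coordinate to $0$. The law of the process just after a jump is then carried by a union of hyperplanes.

The main theorem of L\"ocherbach (2018) \cite[Section 3.6, Theorem 7]{loch} says that the invariant measure $m$ of such a process, assumed to be Harris recurrent, has a Lebesgue density nevertheless, under two rank conditions.
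\begin{enumerate}
\item[(C)] {\it Creation of density.} For some fixed sequence of jumping particles, the Jacobian matrix $\sigma$ of the final position with respect to the waiting times, evaluated at zero waiting times, has $\det\sigma\sigma^T$ bounded away from $0$, uniformly in the starting point.
\item[(P)] {\it Preservation of density.} For every $i$, the Jacobian matrix of $(t,x)\mapsto\gamma_t(\Delta_i(x))$ has rank $N$ everywhere.
\end{enumerate}
The proof in \cite{loch}, which builds on Poly (2012) \cite{poly}, first transfers the recurrence to the chain of positions before the jumps. It derives a Doeblin bound from (C), using results of Bena\"im et al.\ (2015) \cite{blmz}, and constructs regeneration times by Nummelin splitting. The regeneration density is then propagated by (P) and the coarea formula, and Kac's formula gives the result.

Shorter arguments are known for related models. Bakhtin and Hurth (2012) \cite{bh} and Bena\"im et al.\ \cite{blmz} treat randomly switched flows, and Czapla et al.\ (2021) \cite{chw} add non-singular jumps. They prove that densities are preserved, deduce from the Lebesgue decomposition that an ergodic measure is either singular or absolutely continuous, and exclude the first case by a condition of type (C). Bena\"im and Tough (2023) \cite{bt}, for Feller chains on compact spaces, write the kernel as a part that creates regularity plus a part that preserves it, and expand the invariant measure in a series. Adapted to \eqref{eq:dyn}, each of these arguments would still have a creation step, a preservation step, and a device to combine the two.

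We show that under the recurrence assumed in \cite{loch} no density has to be created, because we are free to choose the starting point. Let $S$ be a Lebesgue null set. By (P), the process started from $\Delta_1(x)$ spends no time in $S$, for almost every $x$. But if $m(S)>0$, recurrence makes the mean time spent in $S$ positive from {\it every} starting point. Hence $m(S)=0$. This proves the theorem without (C). It uses no jump chain, minorization, regeneration, Lebesgue decomposition or ergodic theorem.

Both halves of the argument have antecedents. The idea that the next waiting time makes up for the coordinate lost in a jump, expressed by (P), is L\"ocherbach's; see also Gwi\.zd\.z and Tyran-Kami\'nska (2019) \cite{gt} for the preservation of densities by PDMP's that jump to a boundary. The positivity of occupation times is a classical fact about irreducible processes, see Nummelin (1984) \cite[Chapter 2]{nummelin} and, in continuous time, Kaspi and Mandelbaum (1994) \cite{km}. Our contribution is to observe that these two facts suffice, and we prove both in full. The further results of \cite{loch} on the smoothness of densities are not considered here.

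Section \ref{sec:2} gives the assumptions and compares them with those of \cite{loch}. In Section \ref{sec:3} we state and prove the theorem, and then apply it to particles that interact only through their jumps.

\section{The model and the assumptions}\label{sec:2}

\subsection{Flow and jumps}
The words ``null'' and ``almost everywhere'' (a.e.) always refer to Lebesgue measure, and $0\cdot\infty=0$. Let $T_0=0$ and let $T_n\in\,]0,\infty]$ be the time of the $n$-th Poisson atom accepted in \eqref{eq:dyn}. We call it a jump time even if the position does not change.

\begin{ass}\label{ass:1}
The drift $b$ is Lipschitz, the maps $a_i:\R^N\to\R^N$ are Borel, and the rates $f_i:\R^N\to\R_+$ are Borel and locally bounded. The process does not explode: $T_n\to\infty$ $P_x$-almost surely, for every $x$.
\end{ass}

The paths of $X$ are right-continuous. After a stopping time $\tau$ of the augmented filtration, they are built from $X_\tau$ and the shifted Poisson measures by the same rule, so $X$ is a strong Markov process. Put
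$$ e(x,t)=\exp\Big(-\sum_{j=1}^N\int_0^t f_j(\gamma_s(x))\,ds\Big). $$
Under $P_x$ we have $X_t=\gamma_t(x)$ for $t<T_1$, and
\begin{equation}\label{eq:first}
P_x(T_1>t)=e(x,t),\qquad P_x(T_1\in dt,\ I_1=j)=e(x,t)\,f_j(\gamma_t(x))\,dt,
\end{equation}
where $I_1$ is the index of the first particle to jump.

\begin{ass}\label{ass:2}
$X$ has an invariant probability measure $m$ and is Harris recurrent: if $O$ is a Borel set with $m(O)>0$, then $\limsup_{t\to\infty}1_O(X_t)=1$ $P_x$-almost surely, for every $x\in\R^N$.
\end{ass}

\subsection{The rank condition}
We need (P) only almost everywhere.

\begin{ass}\label{ass:3}
For every $i$, at almost every point of $]0,\infty[\,\times\R^N$, the map
$$ G_i(t,x)=\gamma_t(\Delta_i(x)) $$
is differentiable and its differential has rank $N$.
\end{ass}

\begin{rem}\label{rem:compare}
The hypotheses of \cite[Theorem 7]{loch} imply ours. Assumptions \ref{ass:1} and \ref{ass:2} are among the standing assumptions of that paper. Condition (P) is stated there in terms of the derivatives $A^i$ of $\Delta_i$ and $Y_t$ of $\gamma_t$: for all $i$, $t$ and $x$, the columns of
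$$ \Big(\, b(\gamma_t(\Delta_i(x)))\ \Big|\ Y_t(\Delta_i(x))\,A^i(x)\,\Big) $$
span $\R^N$. By the chain rule this matrix is the differential of $G_i$, so Assumption \ref{ass:3} holds.

We do not use the other hypotheses of that theorem. These are (C), the positivity and Lipschitz continuity of the $f_i$, their integrability with respect to $m$, and the condition $e(x,\infty)=0$.
\end{rem}

\section{Existence of the invariant density}\label{sec:3}

\subsection{Preimages of null sets}
The following lemma is classical; compare Ponomarev (1987) \cite{ponomarev}. As in \cite[Lemma 2]{bh}, we complete the map by a coordinate function.

\begin{lem}\label{lem:null}
Let $U\subset\R^{N+1}$ be open, and let $G:U\to\R^N$ have a differential of rank $N$ at almost every point. If $S\subset\R^N$ is null, then so is $G^{-1}(S)$.
\end{lem}

\begin{proof}
Put $H_l(z)=(G(z),z^l)\in\R^{N+1}$ for $1\le l\le N+1$. If $DG(z)$ has rank $N$, then $DH_l(z)$ is invertible for some $l$. Hence, for some integer $k\ge1$,
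$$ |z'-z|\le k\,|H_l(z')-H_l(z)|\qquad\text{for all $z'\in U$ with $|z'-z|\le 1/k$.} $$
Sort these points $z$ according to $(l,k)$, and cut each class into countably many pieces of diameter at most $1/k$. The pieces cover $U$ up to a null set. On each piece $E$, the map $H_l$ is injective with a Lipschitz inverse, and $E\cap G^{-1}(S)$ is the image under this inverse of a subset of the null set $S\times\R$. A Lipschitz map between subsets of $\R^{N+1}$ sends null sets to null sets, so $E\cap G^{-1}(S)$ is null.
\end{proof}

\subsection{The time spent in a null set}
By Remark \ref{rem:compare}, the next statement contains \cite[Theorem 7]{loch}.

\begin{theo}\label{theo:main}
Under Assumptions \ref{ass:1}--\ref{ass:3}, the invariant measure $m$ has a density with respect to Lebesgue measure on $\R^N$.
\end{theo}

\begin{proof}
Fix a Borel null set $S\subset\R^N$. We have to show that $m(S)=0$. Put
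$$ u(x)=E_x\int_0^\infty 1_S(X_t)\,dt,\qquad u_n(x)=E_x\int_0^{T_n}1_S(X_t)\,dt . $$
These are Borel functions with values in $[0,\infty]$. We have $u_0=0$, and $u_n\uparrow u$ since there is no explosion.

{\bf Step 1.} {\it The function $u$ vanishes somewhere.} Conditioning on the first jump and using \eqref{eq:first}, we get, for every $y\in\R^N$,
\begin{equation}\label{eq:rec}
u_{n+1}(y)=\int_0^\infty e(y,t)\,g_n(\gamma_t(y))\,dt,\qquad\text{where}\quad g_n=1_S+\sum_{j=1}^N f_j\cdot(u_n\circ\Delta_j).
\end{equation}
We claim that $u_n\circ\Delta_i=0$ a.e., for all $i$ and $n$. This is clear for $n=0$. If it holds for $n$, then $\{g_n\neq0\}$ is null. By Assumption \ref{ass:3} and Lemma \ref{lem:null}, $g_n(\gamma_t(\Delta_i(x)))=0$ for almost every $(t,x)$. Taking $y=\Delta_i(x)$ in \eqref{eq:rec} and applying Fubini's theorem, we obtain the claim for $n+1$. Letting $n\to\infty$ gives $u(\Delta_1(x))=0$ for almost every $x$, and so for at least one $x$.

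{\bf Step 2.} {\it If $m(S)>0$, then $u$ vanishes nowhere.} By invariance, $\int u\,dm=\int_0^\infty m(S)\,dt>0$. Hence $m(\{u>0\})>0$, and by inner regularity there is a compact set $K\subset\{u>0\}$ with $m(K)>0$. Let $\tau=\inf\{t\ge0:X_t\in K\}$ and let $y\in\R^N$. By Assumption \ref{ass:2}, $\tau$ is finite $P_y$-almost surely. Moreover $X_\tau\in K$, because $K$ is closed and $X$ is right-continuous. The strong Markov property gives
$$ u(y)\ \ge\ E_y\int_\tau^\infty 1_S(X_t)\,dt\ =\ E_y\big(u(X_\tau)\big)\ >\ 0 . $$

The two steps together show that $m(S)=0$.
\end{proof}

\begin{rem}
Recurrence was used only to ensure that $P_y(\tau<\infty)>0$. So it is enough that every compact set of positive $m$-measure be reached with positive probability from every point. Uniqueness of $m$ would not be enough. For $N=1$, $b(x)=-x$, $\Delta_1(x)=x/2$ and $f_1=1$, Assumptions \ref{ass:1} and \ref{ass:3} hold, and the only invariant probability measure is $\delta_0$. Conditions of type (C) thus remain useful when recurrence is not given, as in \cite{bh,chw}, or has to be proved, as in \cite{duarte-ost}.
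\end{rem}

\subsection{Particles interacting only through their jumps}
Suppose that $b(x)=(\tilde b(x^1),\ldots,\tilde b(x^N))$ with $\tilde b\in C^1(\R)$, and let $\tilde\gamma_t$ be the flow of $\tilde b$. Suppose also that the $i$-th coordinate of $\Delta_i(x)$ is $0$, and that for $j\ne i$ its $j$-th coordinate is $\Delta_i^j(x^j)$, where $\Delta_i^j\in C^1(\R)$ has a nowhere vanishing derivative. This covers the neuron model of \cite[Example 1]{loch}, in which $\tilde b(v)=-\lambda(v-v^*)$ with $\lambda,v^*>0$ and the $\Delta_i^j$ are translations. The ``if'' part of the next statement recovers a conclusion of \cite[Section 3.7]{loch}. The ``only if'' part shows what happens when the rank condition fails.

\begin{cor}
In this setting, let Assumptions \ref{ass:1} and \ref{ass:2} hold and let the $f_i$ be positive. Then $m$ is absolutely continuous if and only if $\tilde b(0)\neq0$.
\end{cor}

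\begin{proof}
The $i$-th coordinate of $G_i(t,x)$ is $\tilde\gamma_t(0)$, and the others are $\tilde\gamma_t(\Delta_i^j(x^j))$. So the Jacobian determinant of $G_i$ in the variables $t$ and $(x^j)_{j\ne i}$ equals
$$ \pm\,\tilde b(\tilde\gamma_t(0))\prod_{j\ne i}\tilde\gamma_t'(\Delta_i^j(x^j))\,(\Delta_i^j)'(x^j). $$
Here $\tilde\gamma_t'(v)=\exp\int_0^t\tilde b'(\tilde\gamma_s(v))\,ds>0$ and $\tilde b(\tilde\gamma_t(0))=\tilde\gamma_t'(0)\,\tilde b(0)$. If $\tilde b(0)\ne0$, the determinant never vanishes and Theorem \ref{theo:main} applies.

If $\tilde b(0)=0$, the last particle to have jumped is always at $0$. On the event $\{T_1<\infty\}$, which has positive probability, the process therefore stays in the null set $S=\bigcup_i\{x:x^i=0\}$ from time $T_1$ on. Assumption \ref{ass:2} then forces $m(\R^N\setminus S)=0$.
\end{proof}

\end{document}
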